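# Minimal surfaces in spheres satisfying the Ricci condition: a solution of Lawson's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1971 Lawson asked for the classification of minimal surfaces in $S^n$ that are locally isometric to minimal surfaces in $S^3$. His conjecture asserts that the non-flat ones are direct sums of members of an associated family. We give the complete classification. The conjecture is false, and we exhibit a complete counterexample in $S^7$. It is true for $n\le 6$, and for closed surfaces of genus at least two in every codimension. For a simply connected non-flat surface, it fails exactly when the metric is of finite type.

## 1. Introduction

Surfaces are connected, and $S^n$ is the unit sphere. An immersion into $S^n$ is *full* if its image spans $\mathbb R^{n+1}$. Two immersions are *congruent* if they differ by a linear isometry between the spans of their images. We exclude totally geodesic surfaces, so the Gaussian curvature satisfies $K\not\equiv1$.

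The metric of a minimal surface in $S^3$ satisfies the *Ricci condition*
$$\Delta\log(1-K)=4K\qquad\text{where }K<1. \tag{R}$$
Conversely, a simply connected minimal surface $M$ in $S^n$ satisfying (R) has an *associated family* of isometric minimal immersions $g_\zeta:M\to S^3$, $|\zeta|=1$ (see [L1] and §2). For distinct $\zeta_j$ and $\sum a_j^2=1$, the map
$$a_1g_{\zeta_1}\oplus\dots\oplus a_Ng_{\zeta_N}:M\to S^{4N-1}$$
is again isometric and minimal. We call it a *Lawson sum*.

Lawson [L2] solved the corresponding classification problem in $\mathbb R^n$ and posed it for spheres. His conjecture, as formulated in [V3], is the following.

> Every non-flat minimal surface in a sphere that satisfies (R) is locally a Lawson sum.

**Previous results.** The flat minimal surfaces were classified by Kenmotsu [K] and Bryant [B]. The conjecture was known in the following cases:

- $n=4$ (Sakaki [S2]);
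- compact surfaces with $n\le6$ (Vlachos [V1]);
- exceptional surfaces, meaning those whose higher Hopf differentials are all holomorphic, in odd-dimensional spheres and in $S^{4m}$ (Vlachos [V2], who also gives conditions that force a compact surface to be exceptional).

Further partial results are in [N, S1]. The conjecture is listed as open in [TV1, TV2].

**New results.**

**Theorem A.** *Let $w(r)=9+7\cos^2r$ and $\theta(r)=\int_0^r\frac{24\sqrt5\,dr}{(24-w)\sqrt w}$. Then*
$$f(r,y)=\frac1{\sqrt{135}}\Big(\sqrt{5w}\,e^{5iy},\ \sqrt7\cos r\,e^{4iy},\ \sqrt{72-3w}\,e^{i(y+\theta)},\ \sqrt{72-3w}\,e^{i(y-\theta)}\Big)$$
*is a complete, non-flat, full minimal immersion $\mathbb R^2\to S^7\subset\mathbb C^4$. It induces the same metric as the minimal surface $(\cos r\,e^{4iy},\sin r\,e^{3iy})$ in $S^3$. On no open set is it congruent to a Lawson sum.*

A metric satisfying (R) is described by a solution of the sinh-Gordon equation. As usual, it is of *finite type* if it has a non-scalar polynomial Killing field. The precise definition is in §4.

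**Theorem B (classification).** *Let $M$ be a simply connected minimal surface in a sphere, satisfying (R).*

1. *If $M$ is not of finite type, every isometric minimal immersion of $M$ into a sphere is congruent to a Lawson sum.*

2. *If $M$ is of finite type, there exist:*
   - *an integer $\gamma\ge0$, which is zero exactly when $M$ is flat;*
   - *a polynomial $p$ of degree $2\gamma+1$ with no zeros on the unit circle;*
   - *rank-two orthogonal projections $\Pi_s$ of $\mathbb R^4$, indexed by $s\in\Gamma=\{(\zeta,\eta):|\zeta|=1,\ \eta^2=p(\zeta)\}$, with $\Pi_{(\zeta,\eta)}+\Pi_{(\zeta,-\eta)}=I$;*

   *such that the following holds. The congruence classes of isometric minimal immersions of $M$ into spheres correspond bijectively to the finitely supported probability measures $m$ on $\Gamma$ with*
   $$\sum_{s=(\zeta,\eta)}m(s)\,\frac{\zeta^k}{\eta}=0,\qquad k=0,\dots,\gamma+1. \tag{1}$$
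   *The immersion corresponding to $m$ is $f_m=\bigoplus_s\sqrt{2m(s)}\,g_\zeta\Pi_s$. It is full in $S^{2|\operatorname{supp}m|-1}$. It is a Lawson sum if and only if $m$ is invariant under $\eta\mapsto-\eta$.*

**Corollary C.** *Let $f:M\to S^n$ be a full minimal surface satisfying (R).*

1. *$n$ is odd.*
2. *If $M$ is not flat and $n\le6$, then $n=3$.*
3. *If $\sup K=1$ or $\inf K=-\infty$, then $f$ is a Lawson sum whose summands are defined on $M$ itself. This applies to every closed $M$ with $\chi(M)\neq0$.*
4. *If $M$ is simply connected and of finite type, it has isometric minimal immersions that are not Lawson sums. The smallest sphere containing one is $S^{2\gamma+5}$.*

Minimal tori in $S^3$ are of finite type [PS, H, BPW]. So the conjecture fails on the universal cover of every non-flat one. We do not decide whether a non-flat counterexample can itself close up to a torus.

Tsouri and Vlachos [TV1] asked the analogous question for the condition $\Delta\log(1-K)=6K$. We answer it in §7.

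**Method.** We use an analogue of the *distortion differential* of Polymerakis and Vlachos [PV]. They subtract the Hopf differentials of two isometric surfaces with the same mean curvature, and obtain a holomorphic differential. When there are enough such surfaces, a boundedness argument shows that it is a constant multiple of the Hopf differential, component by component.

We compare derivatives of all orders, through their Gram matrices. The first non-zero diagonal of a difference of Gram matrices is again a holomorphic differential. Boundedness forces it to be a constant multiple of a power of the Hopf differential (Lemma 2).

Several other ingredients have precedents. The sequence in §2 is the Laplace–Toda sequence (compare [BW, BPW]). Lemma 2(a) extends an argument of Bryant [B] for constant curvature. The parametrization by semidefinite matrices follows do Carmo and Wallach [dCW]. Condition (1) was suggested by the residue construction of finite-gap harmonic maps to spheres (see [KN]). Lamé functions were used to construct minimal tori in [P].

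## 2. The Toda sequence

In §§2–5, $M$ is as in Theorem B unless stated otherwise. Vectors are rows, $*$ is the conjugate transpose, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. We use Takahashi's criterion: an isometric immersion $f$ of a surface into $S^n$ is minimal if and only if $\Delta f=-2f$.

Write the metric locally as $2w|dz|^2$, and let $\mathrm{II}$ be the second fundamental form. The Gauss equation reads $(1-K)w^2=|\mathrm{II}(\partial,\partial)|^2$. By the Codazzi equation, $\mathrm{II}(\partial,\partial)$ is a holomorphic section of the complexified normal bundle. Near each point it is therefore a power of a centred coordinate times a nowhere-zero section (see [PV, §2.1]).

Condition (R) says that $\log((1-K)w^2)$ is harmonic away from these isolated zeros. Hence $(1-K)w^2$ is locally the squared modulus of a holomorphic function, unique up to a constant phase. Since $M$ is simply connected, these functions patch to a holomorphic quadratic differential $Q$.

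For $|\zeta|=1$, choose $\lambda$ with $\lambda^2=\bar\zeta$. Bonnet's theorem gives an isometric minimal immersion $g_\zeta:M\to S^3$ with Hopf differential $\lambda Q$. Its congruence class does not depend on the sign of $\lambda$.

We compute on the universal cover $\widehat M$ of $M\setminus\{K=1\}$. Identities between continuous functions on $M$ then follow by density. On $\widehat M$ there is a locally injective holomorphic function $z$ with $Q=dz^2$, and
$$ds^2=2e^{2u}|dz|^2,\qquad 1-K=e^{-4u},\qquad \partial\bar\partial u+\sinh2u=0 .$$
Define a 4-periodic sequence by $(u_0,u_1,u_2,u_3)=(0,u,0,-u)$, and put $b_k=e^{u_{k+1}-u_k}$. Then
$$u_{-k}=-u_k,\qquad b_{-k-1}=b_k,\qquad 2\partial\bar\partial u_k=b_k^2-b_{k-1}^2. \tag{2}$$

**Lemma 1.** *Let $\varphi$ be a scalar or vector-valued solution of $\Delta\varphi=-2\varphi$ on $\widehat M$. There is a unique sequence $(\varphi_k)_{k\in\mathbb Z}$ with $\varphi_0=\varphi$ and*
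$$\partial\varphi_k=(\partial u_k)\varphi_k+b_k\varphi_{k+1},\qquad \bar\partial\varphi_k=-(\bar\partial u_k)\varphi_k-b_{k-1}\varphi_{k-1}. \tag{3}$$
*A solution of (3) is determined by its value at one point. If $\varphi$ is real, then $\varphi_{-k}=(-1)^k\overline{\varphi_k}$.*

*Proof.* Put $L_k^+=b_k^{-1}(\partial-\partial u_k)$ and $L_k^-=-b_{k-1}^{-1}(\bar\partial+\bar\partial u_k)$. Then (3) reads $L_k^\pm\varphi_k=\varphi_{k\pm1}$. We have
$$b_k^2L^-_{k+1}L_k^+=-(\bar\partial+\bar\partial u_k)(\partial-\partial u_k),\qquad b_{k-1}^2L^+_{k-1}L_k^-=-(\partial-\partial u_k)(\bar\partial+\bar\partial u_k).$$
By (2), it follows that
$$b_k^2(L_{k+1}^-L_k^+-1)=b_{k-1}^2(L_{k-1}^+L_k^--1).$$
For $k=0$ both sides equal $-(\partial\bar\partial+e^{2u})$, which annihilates $\varphi$. Define $\varphi_{k+1}=L_k^+\varphi_k$ for $k\ge0$, and $\varphi_{k-1}=L_k^-\varphi_k$ for $k\le0$. By induction in each direction, both sides of the last identity annihilate $\varphi_k$. This gives (3).

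If (3) holds, then $\varphi_0$ solves an analytic elliptic equation, so it is real-analytic. Its derivatives at a point are linear combinations of the $\varphi_k$ at that point. This proves the second assertion. The last follows because, by (2), the sequence $(-1)^k\overline{\varphi_{-k}}$ also solves (3). ∎

Let $\nu$ be the unit normal of $g=g_\zeta$. The Gauss–Weingarten equations are
$$\partial^2g=2\,\partial u\,\partial g+\lambda\nu,\qquad \partial\bar\partial g=-e^{2u}g,\qquad \partial\nu=-\lambda e^{-2u}\bar\partial g .$$
They show that the sequence of $g_\zeta$ is
$$e_{-1}=-e^{-u}\bar\partial g,\quad e_0=g,\quad e_1=e^{-u}\partial g,\quad e_2=\lambda\nu,\qquad e_{k-4}=\zeta e_k .$$
Any four consecutive $e_k$ form a unitary basis of $\mathbb C^4$. Let $E_\zeta$ be the $\mathbb Z\times4$ matrix with rows $e_k$. Let $E^\circ_\zeta$ be the unitary matrix with rows $e_0,\dots,e_3$.

The shift $(Z\varphi)_k=\varphi_{k-4}$ acts on the scalar solutions of (3). By Lemma 1, its $\zeta$-eigenspace $V_\zeta$ has dimension at most 4. Therefore:

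$(\ast)$ *The coordinate functions of $g_\zeta$ form a basis of $V_\zeta$, and the spaces $V_\zeta$ are linearly independent.*

## 3. The distortion lemma

Write (3) as $\partial F=AF$, $\bar\partial F=-A^*F$, where $A_{kk}=\partial u_k$, $A_{k,k+1}=b_k$, and all other entries of $A$ vanish. A *Killing matrix* is a $\mathbb Z\times\mathbb Z$ matrix $X$ of smooth functions on $\widehat M$ with
$$\partial X=[A,X],\qquad\bar\partial X=-[A^*,X].$$
The shift $Z$ is a Killing matrix. So is the Gram matrix $FF^*$ of any vector-valued solution of (3).

The *diagonal of degree $d$* of $X$ is the sequence $X^d$ given by
$$X^d_k=e^{u_{k+d}-u_k}X_{k+d,k}.$$
(Powers of $Z$, and the squares of matrices in §4, are ordinary matrix powers.) We call $X$ *periodic* if each diagonal is 4-periodic in $k$. The Killing equations become
$$\partial X^d_k=2\,\partial(u_{k+d}-u_k)\,X_k^d+X_k^{d+1}-X_{k-1}^{d+1}, \tag{4}$$
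$$\bar\partial X_k^d=b_k^2X_{k+1}^{d-1}-b_{k+d-1}^2X_k^{d-1}. \tag{5}$$

**Lemma 2.** *Let $X$ be a Killing matrix.*

*(a) If $X_{00}$ is a constant $c$ and $X_{10}=0$, then $X_k^0=c$ and $X_k^1=0$ for all $k$.*

*For (b) and (c), assume that at each point every diagonal of $X$ is a bounded sequence.*

*(b) If $X^d$ is 4-periodic, so is $X^{d+1}$.*

*(c) If $X^{d-1}=0$, then $X_k^d$ is a constant, independent of $k$ and of the point.*

*Proof.* (a) We have $\partial X_k^0=X^1_k-X^1_{k-1}$ and $\bar\partial X_k^1=b_k^2(X^0_{k+1}-X^0_k)$. Apply these alternately, upwards and downwards from $k=0$.

(b) By (4), $X_k^{d+1}-X^{d+1}_{k-1}$ is 4-periodic. Hence $X^{d+1}_{k+4}-X_k^{d+1}$ is independent of $k$. By boundedness it is zero.

(c) By (4) in degree $d-1$, $X_k^d=h$ is independent of $k$. By (5), $h$ is holomorphic; $h\,dz^d$ is our distortion differential. Now sum (4) over four consecutive values of $k$. The terms containing $u$ cancel, and we obtain
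$$X^{d+1}_{k+4}-X_k^{d+1}=4\,\partial h .$$
Boundedness forces $\partial h=0$. ∎

**Proposition 3.** *Let $f:M\to S^n$ be isometric and minimal. There are distinct $\zeta_1,\dots,\zeta_N$ on the unit circle and non-zero real symmetric $4\times4$ matrices $S_j\ge0$ such that, with $g_j=g_{\zeta_j}$,*
$$\langle f(x),f(x')\rangle=\sum_jg_j(x)S_j\,g_j(x')^T\qquad(x,x'\in M). \tag{6}$$
*These data are unique. Thus $f$ is congruent to $\bigoplus g_jS_j^{1/2}$, and its image spans a space of dimension $\sum\operatorname{rank}S_j$.*

*Proof.* We may assume that $f$ is full. Let $G_{jk}=f_jf_k^*$ be the Gram matrix of its sequence. Since $|f|=1$, we have $G_{00}=1$ and $G_{10}=0$. By Lemma 2(a), every $f_k$ is a unit vector, so $|G_{jk}|\le1$. By Lemma 2(b) and Hermitian symmetry, $G$ is periodic.

Fix a point of $\widehat M$. The $f_k$ span $\mathbb C^{n+1}$ there, by Lemma 1 and fullness. Since $G$ is periodic, there is a unitary matrix $U$ with $f_{k-4}=f_kU$ at that point for all $k$. By Lemma 1, this identity holds everywhere.

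Take an orthonormal basis of column eigenvectors $v$ of $U$. If $Uv=\zeta v$, then $fv\in V_\zeta$, so $fv=g_\zeta a_v$ for a column $a_v\in\mathbb C^4$. This gives (6) with $S_j=\sum a_va_v^*\ge0$, summed over the $v$ with eigenvalue $\zeta_j$.

By $(\ast)$, the $S_j$ in (6) are unique. Since the left side of (6) is real, they are real. The dimension count also follows from $(\ast)$. ∎

## 4. Polynomial Killing fields

A *polynomial Killing field* is a periodic Killing matrix with finitely many non-zero diagonals. These form an algebra closed under $*$. The *scalar* ones are the $r(Z)$, where $r$ is a Laurent polynomial with constant coefficients. We say that $M$ is of *finite type* if a non-scalar one exists.

By Lemma 2(c), the lowest non-zero diagonal of a polynomial Killing field is a constant. Under products, the lowest degrees add and these constants multiply.

The *symbol* of a periodic matrix $W$ whose degrees are bounded below is the $4\times4$ formal Laurent series
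$$W(\zeta)_{ab}=\sum_lW_{a+4l,b}\,\zeta^l,\qquad 0\le a,b\le3 .$$
The symbol determines $W$ and is multiplicative, and $Z(\zeta)=\zeta I$. In terms of symbols, the Killing equations are the usual Lax equations for sinh-Gordon, viewed as a periodic Toda field.

Let $W$ be a polynomial Killing field and $|\zeta|=1$. Then $W$ preserves $V_\zeta$. Hence $WE_\zeta=E_\zeta\widehat W(\zeta)$ for a *constant* matrix
$$\widehat W(\zeta)=(E^\circ_\zeta)^*\,W(\zeta)\,E_\zeta^\circ=\sum_{(j,k)\bmod(4,4)}W_{jk}\,e_j^*e_k. \tag{7}$$
In particular,
$$\operatorname{tr}\widehat W(\zeta)=\sum_l\zeta^l\sum_{a=0}^3W_a^{4l}$$
has constant coefficients. So $W$ is the sum of a scalar field and a *trace-free* one.

Define $(\tau X)_{jk}=(-1)^{j+k}X_{-k,-j}$. This involution reverses products, commutes with $*$ and fixes $Z$. By (2), $\tau A=-A$, so $\tau$ preserves Killing matrices. Moreover,
$$(\tau X)^d_k=(-1)^dX^d_{-k-d}. \tag{8}$$
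From (7) and $e_{-k}=(-1)^k\bar e_k$ we get $\widehat{W^*}=\widehat W^{\,*}$ and $\widehat{\tau W}=\widehat W^{\,T}$.

Let $\mathcal K$ be the space of trace-free polynomial Killing fields fixed by $\tau$. It is closed under $*$ and under multiplication by $Z^{\pm1}$. It is zero if $M$ is not of finite type.

**Lemma 4.** *Let $M$ be of finite type. There are $\gamma\ge0$ and $Y\in\mathcal K$, of lowest degree $2$ and highest degree $4\gamma+2$, with the following properties.*

*(a) If $W\in\mathcal K$ has degrees in $[4a+2,4b+2]$, then $W=r(Z)Y$, where $r$ is a linear combination of the $\zeta^l$ with $a\le l\le b-\gamma$.*

*(b) For $|\zeta|=1$, the matrix $\zeta^{-(\gamma+1)/2}\,\widehat Y(\zeta)$ is real, symmetric and non-zero.*

*(c) $\widehat Y(\zeta)^2=p(\zeta)I$, where $p$ is a polynomial of degree $2\gamma+1$ with no zeros on the unit circle.*

*(d) The function $u$ is bounded, and $\gamma=0$ if and only if $M$ is flat.*

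*Proof.* We first show that $\mathcal K\ne0$. Take a trace-free polynomial Killing field $W\neq0$. Then $W+\tau W\in\mathcal K$. If this sum is zero, the lowest degree $d$ of $W$ is odd, by (8). The square of $W$ is then fixed by $\tau$ and has lowest degree $2d\notin4\mathbb Z$. Its trace-free part is a non-zero element of $\mathcal K$.

The lowest degree of a non-zero element of $\mathcal K$ is even, by (8). It is not divisible by 4, because the trace vanishes. So it is $\equiv2\pmod4$. Applying $*$ shows the same for the highest degree.

Choose $0\neq Y\in\mathcal K$ for which the difference $4\gamma$ between these two degrees is minimal. Multiply by a power of $Z$ to make the lowest degree $2$. Let $h\ne0$ be the constant on that diagonal.

(a) Let $W\ne0$ have lowest degree $4l+2$. Subtract a multiple of $Z^lY$ to remove its lowest diagonal. By minimality of $\gamma$, this does not raise the highest degree. Repeating the step ends with zero.

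(b) By (a), $Z^{\gamma+1}Y^*=cY$ for a constant $c$. Taking adjoints gives $|c|=1$, and after rescaling $Y$ we may assume $c=1$. Then $\widehat Y^{\,*}=\zeta^{-\gamma-1}\widehat Y$ and $\widehat Y^{\,T}=\widehat Y$. This gives reality and symmetry.

Suppose $\widehat Y(\zeta_0)=0$. By (7), the symbol of $Y$ vanishes at $\zeta_0$ at every point of $\widehat M$. So $Y=(Z-\zeta_0)Y_1$ with $Y_1$ periodic and having finitely many non-zero diagonals. Multiplication by $Z-\zeta_0$ is injective on such matrices, so $Y_1\in\mathcal K$. This contradicts the minimality of $\gamma$.

(c) The square of $Y$ is fixed by $\tau$. By (a), it equals $p(Z)+\rho(Z)Y$ for Laurent polynomials $p$ and $\rho$. Here
$$p=\tfrac14\operatorname{tr}\widehat Y^2=h^2\zeta+\cdots$$
has a simple zero at $0$ and degree $2\gamma+1$.

For $|\zeta|=1$, the matrix $\widehat Y(\zeta)$ is non-zero, trace-free and diagonalizable, and it satisfies $\widehat Y^2=p+\rho\widehat Y$. So it has exactly two eigenvalues. If their multiplicities are $(2,2)$, then $\rho(\zeta)=0$. If they are $(3,1)$, then $4p(\zeta)=3\rho(\zeta)^2$.

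Hence $\rho\,(4p-3\rho^2)\equiv0$. Since $p$ has a simple zero, it is not a square, so $\rho\equiv0$. Finally, $p(\zeta)\ne0$ on the circle by (b).

(d) The entries of $Y$ are Fourier coefficients of entries of $Y(\zeta)$. By (7), (b) and (c), they are bounded by $\max_{|\zeta|=1}|p|^{1/2}$. Since $Y_{3,1}=he^{2u}$ and $Y_{1,-1}=he^{-2u}$, the function $u$ is bounded.

If $\gamma=0$, then (5) with $d=3$ gives $b_0=b_2$. So $u=0$ and $K=0$. Conversely, if $K=0$, then $u=0$ and the shift by two lies in $\mathcal K$, so $\gamma=0$. ∎

For $s=(\zeta,\eta)\in\Gamma$, the matrix $\widehat Y(\zeta)/\eta$ is a real, symmetric, trace-free involution. We define
$$\Pi_s=\tfrac12\big(I+\widehat Y(\zeta)/\eta\big).$$
Lemma 4(b) also gives
$$\bar\eta=\zeta^{-\gamma-1}\eta. \tag{9}$$

## 5. The classification

The remaining step is to find the quadratic relations among members of the associated family.

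**Proposition 5.** *Let $\zeta_1,\dots,\zeta_N$ be distinct points of the unit circle, and let $T_j$ be real symmetric trace-free $4\times4$ matrices, not all zero. Then*
$$\sum_jg_jT_jg_j^T=0\qquad\text{and}\qquad\sum_j\partial g_j\,T_j\,\partial g_j^T=0 \tag{10}$$
*hold if and only if $M$ is of finite type and $T_j=x_j\widehat Y(\zeta_j)$, for complex numbers $x_j$ with*
$$\sum_jx_j\zeta_j^k=0,\qquad k=0,\dots,\gamma+1. \tag{11}$$

*Proof.* Write $E_j=E_{\zeta_j}$ and consider the distortion matrix
$$D=\sum_jE_jT_jE_j^* .$$
It is a periodic Hermitian Killing matrix fixed by $\tau$. With $P_j=E_j^\circ T_j(E_j^\circ)^*$, we have
$$D_{a+4l,b}=\sum_j\zeta_j^{-l}(P_j)_{ab},\qquad0\le a,b\le3. \tag{12}$$
In particular, $\sum_{a=0}^3D_a^{4l}=0$ for all $l$. Equations (10) say that $D_{00}=0$ and $D_{1,-1}=0$.

*Necessity.* Assume (10). Then $D_{10}=\frac12e^{-u}\partial D_{00}=0$, so the diagonals of degrees $0$ and $1$ vanish by Lemma 2(a).

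By Lemma 2(c), the first non-zero diagonal of positive degree is constant. Its degree is even by (8). It is not divisible by 4, by the trace condition. It is not 2, because $D_{1,-1}=0$. Using Hermitian symmetry, we conclude that
$$D^d=0\qquad\text{for }|d|\le5 .$$

Write $D=D_++D_-$, where $D_+$ has degrees $\ge6$ and $D_-$ has degrees $\le-6$. Equations (4) and (5) couple only adjacent diagonals, so $D_+$ is itself a Killing matrix.

Let $q(\zeta)=\prod_j(\zeta-\zeta_j)$. Since $ZE_j=\zeta_jE_j$, we have $q(Z)D=0$. Therefore
$$W:=q(Z)D_+=-q(Z)D_-$$
has degrees in $[6,4N-6]$, and it belongs to $\mathcal K$. By (12), the symbol of $D_+$ is $\sum_j\sum_{l\ge1}(\zeta/\zeta_j)^lP_j$. Hence
$$W(\zeta)=q(\zeta)\sum_j\frac{\zeta}{\zeta_j-\zeta}P_j,\qquad \widehat W(\zeta_j)=-\zeta_j\,q'(\zeta_j)\,T_j .$$
So $W\ne0$, and $M$ is of finite type.

By Lemma 4(a), $W=-Z\,r(Z)Y$ for a polynomial $r$ of degree at most $N-3-\gamma$. Thus $T_j=x_j\widehat Y(\zeta_j)$ with $x_j=r(\zeta_j)/q'(\zeta_j)$. Lagrange interpolation gives $\sum_jR(\zeta_j)/q'(\zeta_j)=0$ for every polynomial $R$ of degree at most $N-2$. Taking $R=\zeta^kr$ gives (11).

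*Sufficiency.* Suppose $T_j=x_j\widehat Y(\zeta_j)$ and (11) holds. Then
$$D=Y\sum_jx_jE_jE_j^*=Y\sum_{l\in\mathbb Z}\Big(\sum_jx_j\zeta_j^{-l}\Big)Z^l .$$
By (11), only $l\ge1$ and $l\le-\gamma-2$ occur. Since $Y$ has degrees in $[2,4\gamma+2]$, we get $D^d=0$ for $|d|\le5$. This implies (10). ∎

**Proof of Theorem B.** By Proposition 3, it suffices to decide when $f=\bigoplus g_jS_j^{1/2}$ is an isometric minimal immersion into the unit sphere.

We always have $\Delta f=-2f$. So the conditions are $|f|=1$ and $\partial f\,\partial f^T=0$. Indeed, $\partial\bar\partial|f|^2=0$ then gives $|\partial f|^2=e^{2u}$, so that $f$ is isometric.

Write $S_j=c_jI+T_j$ with $T_j$ trace-free. If $|f|=1$, Lemma 2(a) gives
$$4=\sum_{a=0}^3|f_a|^2=\sum_j\operatorname{tr}S_j,$$
so $\sum c_j=1$. The two conditions are therefore equivalent to $\sum c_j=1$ together with (10). The Lawson sums are exactly the case in which all $T_j$ vanish. Part 1 now follows from Proposition 5.

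If $M$ is of finite type, (10) is equivalent to $T_j=x_j\widehat Y(\zeta_j)$ together with (11). In that case
$$S_j=\sum_{s=(\zeta_j,\eta)}2m(s)\,\Pi_s,\qquad\text{where } m(\zeta_j,\eta)=\tfrac12(c_j+x_j\eta).$$
Conversely, $c_j=\sum m(s)$ and $x_j=\sum m(s)/\eta$, summed over the two points above $\zeta_j$.

So $S_j\ge0$ means $m\ge0$, the condition $\sum c_j=1$ means that $m$ has mass one, and (11) is (1). All $x_j$ vanish exactly when $m$ is invariant under $\eta\mapsto-\eta$. Uniqueness of $m$ and the dimension formula follow from Proposition 3. ∎

**Proof of Corollary C.** Apply Theorem B to the universal cover of $M$.

*Part 1.* In both cases of Theorem B, the span of the image has even dimension.

*Part 4.* If $f_m$ is not a Lawson sum, the $x_j$ form a non-zero solution of the Vandermonde system (11). At least $\gamma+3$ of them are then non-zero. So $|\operatorname{supp}m|\ge\gamma+3$, and the sphere has dimension at least $2\gamma+5$.

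Conversely, choose $\gamma+3$ points $(\zeta_j,\eta_j)\in\Gamma$ with distinct $\zeta_j$. The solutions of
$$\sum_jm_j\,\zeta_j^k/\eta_j=0,\qquad 0\le k\le\gamma+1,$$
form a complex line, spanned by a vector with no zero entries. By (9), the conjugate of $\zeta^k/\eta$ is $\zeta^{\gamma+1-k}/\eta$. So the line is invariant under conjugation and contains a non-zero real vector.

Replace $(m_j,\eta_j)$ by $(-m_j,-\eta_j)$ wherever $m_j<0$, and normalize the total mass. The resulting $f_m$ is full in $S^{2\gamma+5}$ and is not a Lawson sum.

*Part 2.* A non-flat surface of finite type has $2\gamma+5\ge7$. So $f$ is locally a Lawson sum. It has only one summand, because $n+1<8$.

*Part 3.* Since $1-K=e^{-4u}$, Lemma 4(d) excludes finite type. So the lift of $f$ is a Lawson sum. The coordinates of each summand are linear combinations of the coordinates of $f$, so they descend to $M$.

If $M$ is closed and $K<1$ everywhere, then $\sqrt{1-K}\,ds^2$ is a flat metric, so $\chi(M)=0$. Hence $\chi(M)\ne0$ implies $\max K=1$. ∎

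## 6. The counterexample

The construction below is a direct computation and does not use §§3–5.

Let $\alpha<a<b$ with $a>0$. Put $\sigma=\alpha+a+b$ and $c(t)=(t-\alpha)(t-a)(t-b)$. On the $(r,y)$-plane set
$$w=a+(b-a)\cos^2r,\qquad dx=\frac{dr}{\sqrt{w-\alpha}},\qquad ds^2=w\,(dx^2+dy^2).$$
This metric is complete, and
$$w_x^2=-4c(w),\qquad w_{xx}=-2c'(w),\qquad K=\frac{wc'(w)-2c(w)}{w^3}. \tag{13}$$

Let $t\le\sigma$ lie in $[\alpha,a]\cup[b,\infty)$. Put $\varepsilon=1$ if $t\le a$, and $\varepsilon=-1$ if $t\ge b$. Define
$$\varphi_t^\pm=\sqrt{|w-t|}\;e^{i(\sqrt{\sigma-t}\,y\pm\theta_t)},\qquad\frac{d\theta_t}{dx}=\frac{\sqrt{c(t)}}{|w-t|}.$$
For $t=a$ or $t=b$, take $\theta_t=0$, and read $\sqrt{|w-t|}$ as $\sqrt{b-a}\cos r$ or $\sqrt{b-a}\sin r$ respectively.

For $\varphi=\varphi_t^\pm$, the equation $\Delta\varphi=-2\varphi$ is $\varphi_{xx}+(2w+t-\sigma)\varphi=0$. Divide it by $\varphi$. The imaginary part vanishes because $|w-t|\,d\theta_t/dx$ is constant. By (13), the real part is equivalent to
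$$c(t)=c(w)-(w-t)c'(w)+(2w+t-\sigma)(w-t)^2,$$
which is Taylor's formula for $c$. So $\Delta\varphi=-2\varphi$. We also have
$$|\varphi|^2=\varepsilon(w-t),\qquad|\varphi_y|^2=\varepsilon(\sigma-t)(w-t),$$
$$|\varphi_x|^2=-\varepsilon\,\frac{c(w)-c(t)}{w-t}=-\varepsilon\big(w^2-\sigma w+c'(0)+wt-t(\sigma-t)\big).$$

Now choose values $t_j$, and numbers $\delta_j$ of sign $\varepsilon_j$, such that
$$\sum\delta_j=0,\qquad\sum\delta_jt_j=-1,\qquad\sum\delta_jt_j(\sigma-t_j)=0. \tag{14}$$
Set
$$f=\bigoplus_j\sqrt{|\delta_j|/2}\;(\varphi^+_{t_j},\varphi^-_{t_j}).$$
When $c(t_j)=0$, take $\theta_{t_j}=0$ and merge the two equal components into $\sqrt{|\delta_j|}\,\varphi_{t_j}^+$.

The formulas above give $|f|^2=1$ and $|f_x|^2=|f_y|^2=w$. The contributions of $\varphi^+$ and $\varphi^-$ to $\langle f_x,f_y\rangle$ cancel. So $f$ is an isometric minimal immersion into a unit sphere.

**Proof of Theorem A.** Take $(\alpha,a,b)=(0,9,16)$. Then $\sigma=25$ and $K=1-144/w^2\not\equiv0$. Two solutions of (14) are
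$$t=(9,16),\ \ \delta=\tfrac17(1,-1)\qquad\text{and}\qquad t=(0,9,24),\ \ \delta=\tfrac1{135}(5,1,-6).$$
The first gives $g=(\cos r\,e^{4iy},\sin r\,e^{3iy})$. The second gives the map $f$ of Theorem A, since $c(24)=(24\sqrt5)^2$.

The four components of $f$ and their conjugates are linearly independent. Indeed, their frequencies in $y$ are $\pm5,\pm4,\pm1$, and $\theta$ is not constant. So $f$ is full in $S^7$.

Suppose $f$ were a Lawson sum on some disc. The complex span of its coordinates would then be a sum of spaces $V_\zeta$. This span contains $\cos r\cos4y$, which is a coordinate of $g$. By $(\ast)$ it would contain every coordinate of $g$, including $\sin r\cos3y$. But the frequency 3 does not occur in $f$. ∎

## 7. The Ricci-like condition

The metrics of pseudoholomorphic curves in $S^5\subset S^6$, or equivalently of minimal Legendrian surfaces in $S^5\subset\mathbb C^3$, are locally characterized by
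$$\Delta\log(1-K)=6K. \tag{R$'$}$$
Direct sums of associated pseudoholomorphic curves satisfy (R′), and they are full in spheres of dimension $6N-1$ [TV1, §6]. Tsouri and Vlachos asked whether there are other non-flat examples. They excluded other examples among compact surfaces that are not tori, when $n\le7$.

**Theorem D.**

1. *There is a complete, non-flat, full minimal surface in $S^7$ satisfying (R′). In particular, it is not such a direct sum.*
2. *Let $f:M\to S^n$ be a minimal surface satisfying (R′) with $\sup K=1$; for instance, let $M$ be closed with $\chi(M)\ne0$. Then $f$ is congruent to a sum $\bigoplus a_j\psi_j$ of isometric minimal Legendrian immersions $\psi_j:M\to S^5$.*

*Proof.* 1. In §6 take $(\alpha,a,b)=(-2,3,6)$. Then $1-K=72/w^3$. So $(1-K)^{1/3}ds^2$ is flat, which is equivalent to (R′). The data $t=(\frac12,\frac{13}2)$, $\delta=\frac16(1,-1)$ solve (14). The two frequencies $\sqrt{\sigma-t_j}$ are distinct and non-zero, and both $c(t_j)$ are positive. So the immersion is full in $S^7$.

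2. If $M$ is closed with $\chi(M)\neq0$, it carries no flat metric, so $\max K=1$.

Assume $f$ is full. On the universal cover of $M\setminus\{K=1\}$, write $(1-K)^{1/3}ds^2=2|dz|^2$ and $ds^2=2e^{2u}|dz|^2$. Then $1-K=e^{-6u}$, and the 3-periodic sequence $(u_0,u_1,u_2)=(0,u,-u)$ satisfies (2).

Lemmas 1 and 2 hold with 3 in place of 4, by the same proofs, with $Z$ now the shift by three. As in Proposition 3, $|G_{jk}|\le1$ and $f_{k-3}=f_kU$ for a unitary matrix $U$.

Starting from $G-I$, use Lemma 2(c) to subtract successive constant multiples of $Z,Z^2,\dots$. Suppose this process reaches a non-zero diagonal of degree $d\notin3\mathbb Z$. That diagonal is a constant $h\neq0$, so $|h|e^{u_k-u_{k+d}}\le1$ for all $k$. For some $k$, $u_k-u_{k+d}$ equals $u$ or $2u$. Thus $u$ is bounded above, which contradicts $\sup K=1$. By Hermitian symmetry, $G=\sum_{l\in\mathbb Z}t_lZ^l$ with constants $t_l$.

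Let $f^{(j)}$ be the component of $f$ in the $\zeta_j$-eigenspace of $v\mapsto vU$. For $a,b\in\{-1,0,1\}$ and all $l$,
$$\sum_j\zeta_j^l\,f_a^{(j)}\big(f_b^{(j)}\big)^*=t_{-l}\,\delta_{ab}.$$
Hence $f_a^{(j)}(f_b^{(j)})^*=c_j\delta_{ab}$ for constants $c_j>0$. So each eigenspace has complex dimension 3, and $\psi_j=f^{(j)}/\sqrt{c_j}$ is an isometric minimal Legendrian immersion into its unit sphere.

The relation $f_{-k}=(-1)^k\bar f_k$ gives $\bar U=-U^{-1}$. Conjugation therefore exchanges the eigenspaces of $\zeta$ and $-\zeta$, which are orthogonal. Thus $v\mapsto\sqrt2\operatorname{Re}v$ is an isometry on each eigenspace. Choosing one eigenvalue from each pair $\pm\zeta$, we find that $f=\sum2\operatorname{Re}f^{(j)}$ is congruent to $\bigoplus\sqrt{2c_j}\,\psi_j$. ∎
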